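\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\title{Tight Approximation Bounds for Contracts with Inspections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the contract model of Ezra, Leonardi and Russo, a principal delegates a task to an agent who has $n$ actions. She backs her payment by randomly inspecting sets of actions, at a cost that depends on the inspected set. The optimal inspection scheme can be computed efficiently when this cost is submodular. Beyond that class the best known approximation ratio was $n$. It was open whether XOS costs admit a PTAS, and whether subadditive costs admit a constant-factor approximation.

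We answer both questions in the negative and determine the best ratio achievable with polynomially many queries. It is $\Theta(\log n)$ for XOS costs, $\Theta(\log^2 n)$ for subadditive costs, and $\Theta(\sqrt{n/\log n})$ for arbitrary monotone costs. One deterministic polynomial-time algorithm, using only value queries, attains all three bounds. The lower bounds hold for randomized algorithms that may also ask demand queries, and the first two persist up to $2^{n^{1-\varepsilon}}$ queries.
\end{abstract}

\section{Introduction}

A principal who hires an agent often sees the result of the work but not the effort behind it. In the hidden-action model \cite{GH83}, her only tool is therefore a payment tied to the outcome. This tool can be weak. With $n$ actions and a task that either succeeds or fails, the best contract may leave her only about a $1/n$ fraction of the available welfare \cite{DRT19}.

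\paragraph{Contracts with Inspection Schemes.}
Ezra, Leonardi and Russo \cite{ELR26} give the principal a second tool. She suggests an action, promises a payment $\alpha$ upon success, and commits to a distribution over sets of actions to inspect. Inspecting a set $S$ costs her $v(S)$, and an agent who is caught deviating is not paid. She seeks the incentive-compatible (IC) scheme that maximizes her utility.

When $v$ is submodular, an optimal scheme can be found in polynomial time \cite{ELR26}. The reason is that, once we know how often each action must be inspected, it is cheapest to inspect nested sets. This already fails for XOS costs, the next class in the complement-free hierarchy \cite{LLN06}.

\begin{example}\label{ex:overlap}
Let $v(S)=\max\{|S\cap\{a\}|,\,|S\cap\{b,b'\}|\}$. Suppose that $a$ must always be inspected, and that each of $b,b'$ must be inspected with probability $1/2$. The nested solution mixes $\{a\}$ and $\{a,b,b'\}$ equally and costs $3/2$. Mixing $\{a,b\}$ and $\{a,b'\}$ costs only $1$.
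\end{example}

It is shown in \cite{ELR26} that exponentially many queries are needed for exact optimization under XOS costs, and for a $22/21$-approximation under subadditive costs. That paper asks whether the former class has a PTAS and whether the latter has a constant-factor approximation. To our knowledge, the only upper bound for either class was the factor $n$ obtained by not inspecting at all. We ask for the \emph{optimal approximation ratio for each class of inspection costs}.

\subsection{Our Contribution and Techniques}

We determine this ratio up to constant factors. The table refers to algorithms that make polynomially many queries.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Inspection cost & Previous lower bound & Previous upper bound & This paper\\
\hline
Submodular & -- & exact \cite{ELR26} & --\\
XOS & not exact \cite{ELR26} & $n$ \cite{DRT19,ELR26} & $\Theta(\log n)$\\
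Subadditive & $22/21$ \cite{ELR26} & $n$ \cite{DRT19,ELR26} & $\Theta(\log^2 n)$\\
Monotone & $22/21$ \cite{ELR26} & $n$ \cite{DRT19,ELR26} & $\Theta(\sqrt{n/\log n})$\\
\hline
\end{tabular}
\end{center}

\noindent\textbf{Main Result 1 (Theorem~\ref{thm:upper}):}
A deterministic polynomial-time algorithm with value queries approximates the optimal randomized IC scheme within $O(\log n)$ for \emph{XOS} costs, $O(\log^2 n)$ for \emph{subadditive} costs, and $O(\sqrt{n/\log n})$ for all \emph{monotone} costs.

\medskip

The principal's utility is her revenue minus her inspection cost, and the two terms may nearly cancel. Hence approximating the cost does not by itself approximate the utility. Our main tool is a \emph{scaling lemma} (Lemma~\ref{lem:scaling}), valid for every monotone $v$. It says that the principal can give up a factor $O(N)$ of her utility and, in return, make the inspection cost an $O(1/N)$ fraction of her revenue while inspecting only $O(n/N)$ actions. To do so she may have to suggest a different action. The only exceptions are instances in which it is good enough to inspect nothing, or to inspect only the suggested action.

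After scaling, the principal can afford to overpay for inspection by a factor proportional to $N$. We show that nested sets overpay by $O(\log n)$ for XOS costs and by $O(\log^2 n)$ for subadditive costs. For general costs, we split the $O(n/N)$ relevant actions into blocks of size $\log n$ and optimize exhaustively within the blocks.

\medskip

\noindent\textbf{Main Result 2 (Theorem~\ref{thm:lower}):}
For $2\le r\le n/\log_2 n$, every randomized algorithm that makes at most $2^{n/r}$ value and demand queries has approximation ratio $\Omega(\log r)$ for \emph{XOS} costs, $\Omega(\log^2 r)$ for \emph{subadditive} costs, and $\Omega(\sqrt r)$ for \emph{monotone} costs.

\medskip

In particular, \emph{every} constant-factor approximation requires $2^{\Omega(n)}$ queries, already for XOS costs. The first two bounds match Main Result~1 for all budgets up to $2^{n^{1-\varepsilon}}$, for any fixed $\varepsilon>0$. For monotone costs we obtain the whole tradeoff: with $Q$ queries, $n^5\le Q\le 2^{n/2}$, the optimal ratio is $\Theta(\sqrt{n/\log Q})$.

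The proof builds gadgets in which hidden sets meet the inspection requirements $K$ times more cheaply than the sets an algorithm can find. Stacking $\Theta(K)$ copies of a gadget at increasing welfare levels turns this gap in cost into a gap of $\Omega(K)$ in utility.

\subsection{Related Work}

\paragraph{Inspection Strategies.}
The closest work is \cite{ELR26}. From it we take the model, the description of incentive compatibility by marginal probabilities, and the use of nested sets. Its hard instances also rely on hidden sets that are cheap to inspect. Fallah and Jordan \cite{FJ24} study random safety inspections. Saig et al.\ \cite{SGPTT26} let the principal pay to refine an outcome signal, and prove that constant-factor approximation is NP-hard in that different model.

\paragraph{Algorithmic Contract Theory.}
The analysis of linear contracts through the agent's upper envelope is due to D\"utting, Roughgarden and Talgam-Cohen \cite{DRT19}. Our stack of gadgets follows their equal-revenue instances, which are also used in \cite[Appendix~C]{ELR26}. Other combinatorial models have set-valued actions \cite{DEFK21,DLL26} or teams of agents \cite{DEFK23,FSS26}; see the survey \cite{DFT24}.

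\paragraph{Complement-Free Set Functions.}
Rounding to nested sets corresponds to the Lov\'asz extension \cite{Lov83}. The connection between XOS functions and fractional covers is due to Feige \cite{Fei09}. The logarithmic gap between XOS and subadditive functions, which comes from set cover, appears in \cite{Dob07,BR11} and underlies our subadditive gadget. Hiding a random function behind a fixed one is a standard method for query lower bounds \cite{MSV08,SF11}.

\section{Fully-Observable Inspection Model}\label{sec:model}

We work in the main model of \cite{ELR26}. An instance $(A,c,f,v)$ has $n=|A|\ge2$ actions. Action $j$ has cost $c(j)\ge0$ and success probability $f(j)\in[0,1]$, and there is a null action $\bot$ with $c(\bot)=0$. The inspection cost $v:2^A\to\R_{\ge0}$ is monotone and satisfies $v(\emptyset)=0$.

An \emph{inspection scheme} $(i,\alpha,p)$ consists of a suggested action $i$, a payment $\alpha\in[0,1]$, and a distribution $p$ over subsets of $A$. We write $p(j)=\Pr_{S\sim p}[j\in S]$ and $\cost(p)=\E_{S\sim p}[v(S)]$.

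\paragraph{Agent's and Principal's Utility.}
Let $\ell_j(\tau)=\tau f(j)-c(j)$, and let $W(j)=\ell_j(1)$ be the welfare of $j$. A deviation to $j\neq i$ is caught with probability $y_j=\Pr_{S\sim p}[S\cap\{i,j\}\neq\emptyset]$. The scheme is IC if
\begin{equation}\label{eq:ic}
\ell_j\big((1-y_j)\alpha\big)\le \ell_i(\alpha)\qquad\text{for all }j\neq i.
\end{equation}
Because of the null action, every IC scheme has $\ell_i(\alpha)\ge0$. Its \emph{revenue} is $(1-\alpha)f(i)=W(i)-\ell_i(\alpha)$, and its \emph{utility} is the revenue minus $\cost(p)$. Let $\OPT$ be the maximum utility of an IC scheme. An algorithm has \emph{approximation ratio} $\kappa$ if it always returns an IC scheme and its expected utility is at least $\OPT/\kappa$.

Rearranging \eqref{eq:ic} gives the following.

\begin{observation}\label{obs:eta}
Suppose that $\alpha>0$ and $\ell_i(\alpha)\ge0$. Define
\[
J(i,\alpha)=\{j:\ell_j(\alpha)>\ell_i(\alpha)\},\qquad
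\eta_j=\frac{\ell_j(\alpha)-\ell_i(\alpha)}{\alpha f(j)}\in(0,1]\quad\text{for }j\in J(i,\alpha).
\]
Then $(i,\alpha,p)$ is IC if and only if $y_j\ge\eta_j$ for all $j\in J(i,\alpha)$.
\end{observation}

\paragraph{Contracts without Inspection.}
Let $U(\tau)=\max_j\ell_j(\tau)$. This function is convex and nondecreasing with $U(0)=0$, so it is strictly increasing wherever it is positive. Let $\rho$ be the best utility of an IC scheme that never inspects. Thus
\begin{equation}\label{eq:rho}
(1-\tau)f(j)\le\rho\qquad\text{whenever }\tau\in[0,1]\text{ and }\ell_j(\tau)=U(\tau).
\end{equation}
The next lemma is the envelope argument of \cite{DRT19}.

\begin{lemma}\label{lem:envelope}
(i) If $0\le\tau\le\tau'<1$, then $U(\tau')-U(\tau)\le\rho\ln\frac{1-\tau}{1-\tau'}$.\quad (ii) $\OPT\le U(1)\le n\rho$.
\end{lemma}
\begin{proof}
By \eqref{eq:rho}, the slope of $U$ at $\tau$ is at most $\rho/(1-\tau)$. Integrating gives (i). Also by \eqref{eq:rho}, $U$ grows by at most $\rho$ along each of its at most $n$ linear pieces. Finally, an IC scheme that suggests $i$ has utility at most $W(i)\le U(1)$.
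\end{proof}

\paragraph{Cost Functions and Oracles.}
The function $v$ is \emph{XOS} if it is a maximum of nonnegative additive functions. It is \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$. A \emph{value query} returns $v(S)$. A \emph{demand query} with prices $q\in\R_{\ge0}^A$ returns a maximizer of $v(S)-\sum_{j\in S}q_j$, with ties broken by an arbitrary fixed order on the subsets. All numbers are rational, and the input size includes the bit length of the values of $v$.

\section{Randomized Inspection Schemes: Beyond Submodular Inspection Cost}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every integer $m\ge1$ there is a deterministic algorithm that makes $O(2^m n^3)$ value queries, runs in time polynomial in $2^m$ and the input size, and has approximation ratio
\begin{enumerate}
\item $O(\log n)$ if $v$ is XOS;
\item $O(\log^2 n)$ if $v$ is subadditive;
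\item $O(1+\sqrt{n/m})$ for every monotone $v$.
\end{enumerate}
\end{theorem}

Main Result~1 is the case $m=\lceil\log_2 n\rceil$. The proof rests on two lemmas. The first bounds the cost of nested sets.

\begin{lemma}[Rounding]\label{lem:round}
Let $J\subseteq A$ and $\eta\in[0,1]^J$, and let $p$ be a distribution over subsets of $J$ with $p(j)\ge\eta_j$ for all $j\in J$. Put $B_t=\{j\in J:\eta_j>t\}$. Then
\[
\int_0^1 v(B_t)\,dt\le\Gamma\,(1+2\ln(2n))\cdot\cost(p),
\]
where $\Gamma=1$ if $v$ is XOS and $\Gamma=1+\ln n$ if $v$ is subadditive.
\end{lemma}
\begin{proof}
Suppose that weights $\lambda_T\ge0$ fractionally cover a set $B$, meaning that $\sum_{T\ni j}\lambda_T\ge1$ for all $j\in B$. Then
\begin{equation}\label{eq:cover}
v(B)\le\Gamma\sum_T\lambda_T\,v(T).
\end{equation}
For XOS $v$, take an additive $\gamma\le v$ with $\gamma(B)=v(B)$ and note that $\gamma(B)\le\sum_T\lambda_T\gamma(T)$. For subadditive $v$, use Chv\'atal's theorem \cite{Chv79}: in a weighted set cover instance on at most $n$ elements, some integral cover weighs at most $1+\ln n$ times any fractional cover. By monotonicity and subadditivity, $v(B)$ is at most the total $v$-weight of any integral cover.

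Realize $p$ as a step function $\omega\mapsto S(\omega)$ of a uniform $\omega\in[0,1]$, ordered so that $\psi(\omega)=v(S(\omega))$ is nonincreasing. Put $\psi(\omega)=0$ for $\omega>1$, so that $\int_0^\infty\psi=\cost(p)$.

Fix $t\in(0,1)$. Every $j\in B_t$ belongs to $S(\omega)$ on a set of measure greater than $t$. We can therefore choose a finite union of intervals $\Omega_j\subseteq[t/2,1]$, of measure exactly $t/2$, on which $j\in S(\omega)$. Let $T(\omega)=\{j\in B_t:\omega\in\Omega_j\}$, which is a subset of $S(\omega)$. The sets $T(\omega)$, weighted by $(2/t)\,d\omega$, fractionally cover $B_t$. They are nonempty on a set of measure at most $nt/2$. Splitting the range at $\omega=nt$, we obtain from \eqref{eq:cover} that
\[
\frac{v(B_t)}{\Gamma}\le\frac2t\int_{t/2}^{1}v(T(\omega))\,d\omega
\le\frac2t\int_{t/2}^{nt}\psi(\omega)\,d\omega+n\,\psi(nt).
\]
Now integrate the right-hand side over all $t>0$. The second term gives $\cost(p)$. The first gives $2\int_0^\infty\psi(\omega)\int_{\omega/n}^{2\omega}\frac{dt}{t}\,d\omega=2\ln(2n)\cost(p)$.
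\end{proof}

When $\rho>0$, call $(i,\alpha)$ a \emph{candidate} if $\alpha\in(0,1)$, $\ell_i(\alpha)\ge0$, and the revenue $(1-\alpha)f(i)$ is a positive integer multiple of $\rho$. The revenue of a candidate is at most $W(i)\le n\rho$, so there are at most $n^2$ candidates.

\begin{lemma}[Scaling]\label{lem:scaling}
Let $v$ be monotone, let $N\ge6$ be an integer, and suppose that $\OPT>64N\rho$. Then there are a candidate $(i,\alpha)$ and an IC scheme $(i,\alpha,p)$ for which one of the following holds.
\begin{enumerate}
\item[(a)] The distribution $p$ is supported on $\emptyset$ and $\{i\}$, and the utility is at least $\OPT/(48N)$.
\item[(b)] The distribution $p$ is supported on subsets of $J=J(i,\alpha)$, and the revenue $R$ and the distribution satisfy
\[
R\ge\frac{\OPT}{24N},\qquad \cost(p)\le\frac{1152\,R}{N},\qquad |J|\le\frac{6n}{N},\qquad \Pr_{S\sim p}[S\neq\emptyset]\le\frac6N .
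\]
\end{enumerate}
\end{lemma}

\subsection{Algorithm}

\paragraph{Step 1: No inspection.}
Compute the best scheme that never inspects, and its utility $\rho$, by checking $\tau=0$ and the breakpoints of $U$. If $\rho=0$, return this scheme; it is optimal by Lemma~\ref{lem:envelope}(ii).

\paragraph{Step 2: Choosing the sets.}
For each candidate $(i,\alpha)$, compute $J=J(i,\alpha)$ and $\eta$ as in Observation~\ref{obs:eta}. Partition $J$ arbitrarily into $\lceil|J|/m\rceil$ blocks of size at most $m$. Let $\cF(i,\alpha)$ consist of $\emptyset$, the set $\{i\}$, the sets $B_t=\{j\in J:\eta_j>t\}$ for $t\in[0,1]$, and all subsets of each block. Query $v$ on every set in $\cF(i,\alpha)$.

\paragraph{Step 3: Solving a linear program.}
For each candidate, minimize $\cost(p)$ over the distributions $p$ on $\cF(i,\alpha)$ that satisfy $y_j\ge\eta_j$ for all $j\in J$. This is a linear program. It is feasible, since one may always inspect $\{i\}$.

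\paragraph{Step 4: Output.}
Return the scheme of highest utility found in Steps 1 and 3.

\subsection{Proof of Lemma~\ref{lem:scaling}}

By Lemma~\ref{lem:envelope}(ii) we have $\rho>0$. Let $(i^*,\alpha^*,p^*)$ be an optimal scheme. Write
\[
R^*=(1-\alpha^*)f(i^*),\qquad u=\ell_{i^*}(\alpha^*)\ge0,\qquad \pi=p^*(i^*),\qquad \beta=(1-\pi)\alpha^*.
\]
Since $R^*\ge\OPT>0$, we have $\beta\le\alpha^*<1$. Draw $S\sim p^*$, and let $S^*=S$ if $i^*\notin S$ and $S^*=\emptyset$ otherwise. Put $x_j=\Pr[j\in S^*]$ and $C=\E[v(S^*)]$. By monotonicity,
\begin{equation}\label{eq:Z}
Z:=\OPT+C\le R^*-\pi\,v(\{i^*\}).
\end{equation}
A deviation to $j\neq i^*$ is caught with probability $\pi+x_j$, so \eqref{eq:ic} reads $\ell_j(\beta-\alpha^*x_j)\le u$. Hence
\begin{equation}\label{eq:x}
x_j f(j)\ge\ell_j(\beta)-u\qquad\text{for all }j\in A,
\end{equation}
where for $j=i^*$ the right-hand side is nonpositive.

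Let $D=U(\beta)-u$. This is the most the agent could gain by deviating if the principal kept only her inspections of $i^*$. We distinguish two cases.

\paragraph{Case 1: $D\le Z/8$.}
Here a slightly higher payment replaces all other inspections. Let $R$ be the largest multiple of $\rho$ that is at most $R^*-Z/4$. Since $\rho\le Z/8$ and $Z\le R^*$, we have $R\ge R^*-Z/2\ge R^*/2$. Let $\alpha=1-R/f(i^*)$. Then $\alpha>\alpha^*$ and $\ell_{i^*}(\alpha)=u+R^*-R\ge u+Z/4$, so $(i^*,\alpha)$ is a candidate.

Inspect $\{i^*\}$ with probability $\pi$, and nothing otherwise. From $1-\alpha\ge(1-\alpha^*)/2$ we get
\[
1-(1-\pi)\alpha=\pi+(1-\pi)(1-\alpha)\ge(1-\beta)/2 .
\]
By Lemma~\ref{lem:envelope}(i), every deviation gives the agent at most
\[
U((1-\pi)\alpha)\le U(\beta)+\rho\ln2\le u+Z/4\le\ell_{i^*}(\alpha).
\]
The scheme is therefore IC. By \eqref{eq:Z}, its utility is $R-\pi v(\{i^*\})\ge Z/2\ge\OPT/2$. Thus (a) holds.

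\paragraph{Case 2: $D>Z/8$.}
Now $D>8N\rho$. Let $w$ be the largest multiple of $\rho$ that is at most $D/(2N)$. Then $w\ge D/(2N)-\rho\ge D/(3N)$, and so
\begin{equation}\label{eq:w}
w\ge4\rho,\qquad \OPT\le24Nw,\qquad C\le24Nw .
\end{equation}
For $1\le k\le2N$ put $h_k=u+kw$. Since $0<h_k\le U(\beta)$, there is a unique $\tau_k\in(0,\beta]$ with $U(\tau_k)=h_k$. Put $t_k=1-\tau_k$. Lemma~\ref{lem:envelope}(i) and \eqref{eq:w} give
\begin{equation}\label{eq:geom}
t_{k}\le e^{-4}\,t_{k-1}\qquad(2\le k\le 2N).
\end{equation}

We call the indices $k\in\{N+1,\dots,2N\}$ \emph{windows}. We construct one scheme of revenue $w$ for each window and then average over the windows.

\medskip
\noindent\emph{The candidate of a window.}
Choose $i_k$ with $\ell_{i_k}(\tau_k)=h_k$, and let $\alpha_k=1-w/f(i_k)$. By \eqref{eq:rho} we have $t_kf(i_k)\le\rho\le w$, so $\alpha_k\le\tau_k$. Moreover,
\[
\ell_{i_k}(\alpha_k)=W(i_k)-w\ge h_{k-1}>0 .
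\]
Hence $\alpha_k>0$, and $(i_k,\alpha_k)$ is a candidate with revenue $w$.

Let $J_k=J(i_k,\alpha_k)$ and fix $j\in J_k$. Since $\ell_j(0)\le0<h_{k-1}<\ell_j(\alpha_k)$, there is $\sigma_j\in(0,\alpha_k)$ with $\ell_j(\sigma_j)=h_{k-1}$. Put $s_j=1-\sigma_j$, so that $s_j>t_k$. (Both $\sigma_j$ and $s_j$ depend on $k$.) The required inspection probability of $j$ satisfies
\begin{equation}\label{eq:eta}
\eta_j\le\frac{\ell_j(\alpha_k)-h_{k-1}}{\alpha_kf(j)}=1-\frac{\sigma_j}{\alpha_k}\le s_j .
\end{equation}
By Lemma~\ref{lem:envelope}(i) and $\sigma_j\le\tau_k$,
\[
h_{k-1}+\tfrac12s_jf(j)=\ell_j(1-s_j/2)\le U(1-s_j/2)\le U(\sigma_j)+\rho\ln2\le h_k+\rho .
\]
Therefore
\begin{equation}\label{eq:slope}
0<W(j)-h_{k-1}=s_jf(j)\le2(w+\rho)\le3w .
\end{equation}

Inequality \eqref{eq:slope} has two consequences. First, every action lies in at most three of the sets $J_k$. So at least $N/2$ windows have $|J_k|\le6n/N$; call these windows \emph{sparse}. Second, by \eqref{eq:x} and $\sigma_j\le\beta$, we have $x_jf(j)\ge h_{k-1}-u\ge Nw\ge Ns_jf(j)/3$. That is,
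\begin{equation}\label{eq:slack}
x_j\ge Ns_j/3 .
\end{equation}
The optimal scheme thus inspects $j$ at least $N/3$ times as often as the window requires.

\medskip
\noindent\emph{Actions that are cheap to inspect.}
Suppose that for some window $k$, some $j\in J_k$ has $v(\{j\})\le w/(2t_{k-2})$. Suggest $j$, pay $\alpha=1-w/f(j)$, and inspect $\{j\}$ with probability $t_{k-2}$. By \eqref{eq:slope}, $\ell_j(\alpha)=W(j)-w>h_{k-2}>0$, so $(j,\alpha)$ is a candidate. A deviation gives the agent at most $U(\tau_{k-2}\alpha)\le h_{k-2}$, so the scheme is IC. Its utility is at least $w/2\ge\OPT/(48N)$, and (a) holds.

We may therefore assume that
\begin{equation}\label{eq:expensive}
v(\{j\})>\frac{w}{2t_{k-2}}\qquad\text{for every window }k\text{ and every }j\in J_k .
\end{equation}

\medskip
\noindent\emph{The inspection distribution of a window.}
Let $\cE_k$ be the event
\[
\frac{w}{2t_{k-2}}<v(S^*)\le\frac{144\,w}{t_k}.
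\]
Define $p_k$ as follows. With probability $6/N$, draw $S^*$ and inspect $S^*\cap J_k$ if $\cE_k$ occurs. In all other cases inspect nothing.

Fix $j\in J_k$. If $j\in S^*$, then the left inequality of $\cE_k$ holds by \eqref{eq:expensive} and monotonicity. By Markov's inequality and \eqref{eq:w}, the right inequality fails with probability at most $Nt_k/6\le Ns_j/6$. Using \eqref{eq:slack} and \eqref{eq:eta}, we get
\[
p_k(j)\ge\frac6N\Big(\frac{Ns_j}{3}-\frac{Ns_j}{6}\Big)=s_j\ge\eta_j .
\]
Hence $(i_k,\alpha_k,p_k)$ is IC.

\medskip
\noindent\emph{Averaging.}
If $\cE_k$ and $\cE_{k'}$ both occurred with $k'\ge k+4$, then \eqref{eq:geom} would give $t_k<288\,t_{k'-2}\le288\,e^{-8}t_k$, which is false. So at most four of these events occur together, and
\[
\sum_{k=N+1}^{2N}\cost(p_k)\le\frac6N\sum_{k=N+1}^{2N}\E\big[v(S^*)\mathbf 1_{\cE_k}\big]\le\frac{24\,C}{N}\le576\,w .
\]
Some sparse window therefore has $\cost(p_k)\le1152\,w/N$. Its revenue is $w\ge\OPT/(24N)$, so its scheme satisfies (b). \qed

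\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{Correctness.}
The output is IC by Observation~\ref{obs:eta}. For XOS or subadditive $v$, let $K=\Gamma(1+2\ln(2n))$ with $\Gamma$ as in Lemma~\ref{lem:round}, and let $N=\lceil2304K\rceil$. For general monotone $v$, let
\[
N=2304+\big\lceil118\sqrt{n/m}\,\big\rceil,\qquad K=1+\frac{6n}{Nm}.
\]
Then $N(N-2304)\ge118^2\,n/m\ge6\cdot2304\,n/m$. So $N\ge2304K$ in all three cases. It suffices to show that the approximation ratio is at most $64N$.

If $\OPT\le64N\rho$, the scheme of Step~1 suffices. Otherwise apply Lemma~\ref{lem:scaling}. In case (a), the distribution $p$ is feasible in Step~3 and we are done. In case (b) we have $i\notin J$, so $p(j)=y_j\ge\eta_j$ for all $j\in J$. We construct a distribution $p'$ that is feasible in Step~3 and has $\cost(p')\le K\cost(p)$.

For XOS or subadditive $v$, let $p'$ inspect $B_t$ for a uniform $t\in[0,1]$. Then $p'(j)=\eta_j$, and Lemma~\ref{lem:round} bounds its cost.

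For general $v$, the set $J$ has at most $K$ blocks. Replace each set $S$ in the support of $p$ by its nonempty intersections with the blocks, and give each intersection the full probability of $S$. The total probability assigned is at most $6K/N\le1$; put the remainder on $\emptyset$. The marginals are unchanged, and by monotonicity the cost grows by a factor of at most $K$.

In either case $\cost(p')\le1152KR/N\le R/2$. The algorithm thus obtains utility at least $R/2\ge\OPT/(48N)$.

\paragraph{Runtime and Number of Value Queries.}
There are at most $n^2$ candidates. Each family $\cF(i,\alpha)$ has $O(2^mn)$ sets, and each linear program has one variable per set and at most $n$ constraints besides nonnegativity. The stated bounds follow. \qed

\section{Inapproximability for XOS, Subadditive and Monotone Inspection Cost}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a universal constant $\varepsilon_0>0$ such that the following holds whenever $2\le r\le n/\log_2n$. Every randomized algorithm that makes at most $2^{n/r}$ value and demand queries on instances with $n$ actions has approximation ratio at least
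\begin{enumerate}
\item $\varepsilon_0\log r$ on instances with XOS inspection cost;
\item $\varepsilon_0\log^2r$ on instances with subadditive inspection cost;
\item $\varepsilon_0\sqrt r$ on instances with monotone inspection cost.
\end{enumerate}
\end{theorem}

All three bounds come from one reduction, applied to three different gadgets.

\begin{definition}\label{def:gadget}
A \emph{$(K,\delta)$-gadget} on a finite set $E$ consists of a vector $x\in(0,1]^E$, a fixed set function $g_0$ on $E$, and a random set function $g$ on $E$. Both functions are monotone and vanish on $\emptyset$, and $g_0(S)\ge1$ for $S\neq\emptyset$. We require the following.
\begin{enumerate}
\item[(G1)] We always have $g\le g_0$, and $\Pr[g(S)\neq g_0(S)]\le\delta$ for every fixed $S\subseteq E$.
\item[(G2)] For every realization of $g$, there is a distribution with marginals $x$ that is supported on sets $T$ with $g(T)\le6$.
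\item[(G3)] There is a nonnegative additive function $\gamma\le g_0$ with $\sum_{j\in E}\gamma(\{j\})\,x_j\ge K$.
\end{enumerate}
The gadget is XOS (or subadditive) if every realization of $g$ is.
\end{definition}

By (G3), covering the marginals $x$ costs at least $K$ under $g_0$. By (G2), it costs at most $6$ under $g$.

\subsection{Hard Instance Construction}

Fix an integer $N\ge1$, a $(96N,\delta)$-gadget on $E$, and $n\ge N|E|+1$. Put
\[
\xi=\min_{j\in E}x_j,\qquad M=\lceil96N/\xi\rceil,\qquad\theta=M^{-(N+1)}.
\]
The instance has $N$ \emph{layers}, each a copy of $E$. For $k\in[N]$ and $j\in E$, the action $(k,j)$ has
\[
f(k,j)=\frac{\theta M^k}{x_j},\qquad c(k,j)=f(k,j)-k\theta .
\]
These values lie in $[0,1]$, and every action in layer $k$ has welfare $k\theta$. The remaining actions, including $\bot$, have $f=c=0$. For $S\subseteq A$ let $S_k=\{j:(k,j)\in S\}$, and define
\[
v(S)=\frac{\theta}{12N}\sum_{k=1}^NM^kg(S_k),\qquad v_0(S)=\frac{\theta}{12N}\sum_{k=1}^NM^kg_0(S_k).
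\]
The true inspection cost is $v$. Nonnegative sums preserve monotonicity, subadditivity and the XOS property, so $v$ lies in the class of the gadget. Only $v$ is random. In particular, whether a scheme is IC does not depend on $g$. Every IC scheme has utility at most $N\theta$.

\begin{lemma}\label{lem:opt}
For every realization of $g$, we have $\OPT\ge N\theta/2$.
\end{lemma}
\begin{proof}
Suggest any action $i$ in layer $N$ and pay $\alpha=c(i)/f(i)$. Then $\ell_i(\alpha)=0$ and the revenue is $N\theta$. With probability $k/M^k$, inspect the copy in layer $k$ of a set drawn as in (G2). These probabilities sum to less than $1$; inspect nothing with the remaining probability.

A deviation to $a=(k,j)$ is caught with probability at least $kx_j/M^k=W(a)/f(a)$. It therefore gives the agent at most $f(a)-W(a)-c(a)=0$, and the scheme is IC. Its inspection cost is at most $\frac{\theta}{12N}\sum_{k=1}^N6k\le N\theta/2$.
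\end{proof}

\begin{lemma}\label{lem:generic}
Every IC scheme $(i,\alpha,p)$ with revenue $R>4\theta$ satisfies $\E_{S\sim p}[v_0(S)]\ge2R$.
\end{lemma}
\begin{proof}
Since $W(i)\ge R$, the action $i$ lies in some layer $k\ge5$, and $\ell_i(\alpha)=k\theta-R$. Consider an action $a=(k-1,j)$. We have $f(a)\le f(i)/(M\xi)\le f(i)/4$, so $(1-\alpha)f(a)\le R/4$. Hence
\[
\ell_a(\alpha)-\ell_i(\alpha)=R-\theta-(1-\alpha)f(a)\ge R/2 .
\]
Put $z=R/(4\theta M^{k-1})$. By \eqref{eq:ic},
\[
p(i)+p(a)\ge y_a\ge\frac{R}{2f(a)}=2zx_j .
\]

Suppose first that $p(i)\ge z\xi$. Every set containing $i$ has $v_0$-cost at least $\theta M^k/(12N)$, so
\[
\E_{S\sim p}[v_0(S)]\ge z\xi\cdot\frac{\theta M^k}{12N}=\frac{R\,\xi M}{48N}\ge2R .
\]
Otherwise, every action $(k-1,j)$ is inspected with probability at least $zx_j$. Then (G3) gives
\[
\E_{S\sim p}[v_0(S)]\ge\frac{\theta M^{k-1}}{12N}\,\E_{S\sim p}[\gamma(S_{k-1})]\ge\frac{\theta M^{k-1}}{12N}\cdot z\cdot96N=2R .\qedhere
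\]
\end{proof}

\begin{lemma}\label{lem:reduction}
If $(Q+2)N^2\delta\le1$, then every randomized algorithm that makes at most $Q$ value and demand queries has approximation ratio at least $N/10$ on these instances.
\end{lemma}
\begin{proof}
By (G1), $v\le v_0$ and $\Pr[v(S)\neq v_0(S)]\le N\delta$ for every fixed $S$. Fix the algorithm's random bits and run it for at most $Q$ queries, answering according to $v_0$. Record the argument of each value query and the answer to each demand query. This list does not depend on $g$. Let $\cE$ be the event that $v=v_0$ on all recorded sets, so that $\Pr[\cE]\ge1-QN\delta>0$.

On $\cE$, the run against $v$ coincides with this run. This is clear for value queries. For a demand query, let $S$ be the answer under $v_0$. Since $v\le v_0$ and $v(S)=v_0(S)$, the set $S$ is also a maximizer under $v$. Moreover, every maximizer under $v$ is one under $v_0$, so the tie-breaking rule again selects $S$.

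Thus on $\cE$ the algorithm returns a fixed IC scheme $(i,\alpha,p)$, with some revenue $R$. If $R\le4\theta$, its utility is at most $4\theta$. Otherwise $C_0=\E_{S\sim p}[v_0(S)]\ge2R$ by Lemma~\ref{lem:generic}. The random variable $C_0-\cost(p)$ is nonnegative, and its expectation over $g$ is at most $N\delta C_0$. By Markov's inequality, with probability at least $1-2N\delta$ we have $\cost(p)\ge C_0/2\ge R$, and then the utility is nonpositive.

The expected utility over $g$ is therefore at most $4\theta+(Q+2)N\delta\cdot N\theta\le5\theta$. This holds for every choice of the random bits. So for some realization of $g$, the algorithm's expected utility is at most $5\theta$. Lemma~\ref{lem:opt} completes the proof.
\end{proof}

\subsection{The Gadgets}

The XOS and subadditive gadgets share their hidden sets. Fix integers $L,m\ge1$, and let
\[
\cD=\{2^3,2^4,\dots,2^{L+2}\},\qquad H=2^{4L+3}.
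\]
Let $E$ be a disjoint union of sets $E_d$, for $d\in\cD$, each of size $Hm$. Put $x_j=1/d$ for $j\in E_d$. Every $j\in E_d$ independently picks a uniformly random subset of $[H]$ of size $H/d$. For $h\in[H]$, let $T_h$ be the set of elements that picked $h$.

For every outcome of these choices, the uniform distribution on $T_1,\dots,T_H$ has marginals exactly $x$. So (G2) holds as soon as $g(T_h)\le6$ for all $h$. For (G1), we use that a binomial variable $X$ with mean at most $\mu$ satisfies
\begin{equation}\label{eq:tail}
\Pr[X\ge2\mu+m]\le\E[2^X]\,2^{-2\mu-m}\le e^{\mu}4^{-\mu}2^{-m}\le2^{-m}.
\end{equation}
For (G3), we use the following criterion.

\begin{observation}\label{obs:dual}
Let $1\le\Lambda\le L$. Suppose that for all $S\subseteq E$ and $d\in\cD$,
\[
\Lambda d>g_0(S)\quad\Longrightarrow\quad|S\cap E_d|\le e^Lm\,g_0(S).
\]
Then (G3) holds with $K=\Lambda L/3$.
\end{observation}
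\begin{proof}
Let $\gamma(S)=\frac{\Lambda}{3Hm}\sum_{d\in\cD}d\,|S\cap E_d|$. Then $\sum_j\gamma(\{j\})x_j=\Lambda L/3$. Fix $S$ and put $z=g_0(S)$. Each $d$ contributes at most $\Lambda d/3$ to $\gamma(S)$. The values of $d$ are distinct powers of two, so those with $\Lambda d\le z$ contribute at most $2z/3$ in total. By hypothesis, the others contribute at most
\[
\frac{z\,Le^L}{3H}\sum_{d\in\cD}d\le\frac{z\,Le^L\,2^{L+3}}{3H}\le\frac z3,
\]
because $Le^L\le8^L$. Hence $\gamma(S)\le g_0(S)$.
\end{proof}

\begin{lemma}\label{lem:xos}
There is an XOS $(L/3,\,H2^{-m})$-gadget on $LHm$ elements.
\end{lemma}
\begin{proof}
For $S\neq\emptyset$ let
\[
g_0(S)=\max\Big\{1,\ \max_{d\in\cD}\min\big\{d,\ |S\cap E_d|/m\big\}\Big\}.
\]
Call a set $P$ \emph{spread} if $P\subseteq E_d$ and $|P|\le dm$ for some $d\in\cD$, and $|P\cap T_h|\le3m$ for all $h$. Let $g$ be the maximum of the additive functions $S\mapsto|S\cap\{j\}|$, for $j\in E$, and $S\mapsto|S\cap P|/m$, for spread $P$. Then $g$ is XOS, $g\le g_0$, and $g(T_h)\le3$.

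For (G1), fix $S\neq\emptyset$ and an index $d$ attaining the inner maximum in $g_0(S)$. Fix a set $P\subseteq S\cap E_d$ of size $\min\{dm,|S\cap E_d|\}$. Each $|P\cap T_h|$ is binomial with mean at most $m$. By \eqref{eq:tail} and a union bound, $P$ is spread except with probability $H2^{-m}$. If it is spread, then $g(S)=g_0(S)$.

For (G3), note that $d>g_0(S)$ implies $|S\cap E_d|\le m\,g_0(S)$. Apply Observation~\ref{obs:dual} with $\Lambda=1$.
\end{proof}

The subadditive gadget gains a second factor of $L$. The reason is that about $d$ hidden sets are needed to shrink a typical subset of $E_d$ by a constant factor.

\begin{lemma}\label{lem:subadd}
There is a subadditive $(L^2/3,\,H2^{H-m})$-gadget on $LHm$ elements.
\end{lemma}
\begin{proof}
For $I\subseteq[H]$ write $T_I=\bigcup_{h\in I}T_h$. Define
\[
g_0(S)=\max_{d\in\cD}\Big\lceil d\ln\Big(1+\frac{|S\cap E_d|}{dm}\Big)\Big\rceil,\qquad
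g(S)=\min_{I\subseteq[H]}\big\{6|I|+g_0(S\setminus T_I)\big\}.
\]
A concave nondecreasing function of $|S\cap E_d|$ that vanishes at $0$ is monotone and subadditive. Ceilings and maxima preserve both properties, so $g_0$ has them. Also $1\le g_0(S)\le H$ for $S\neq\emptyset$.

The function $g$ is monotone, $g\le g_0$, and $g(T_h)\le6$. It is subadditive: if $I$ and $I'$ attain the minimum for $S$ and $S'$, then using $I\cup I'$ for $S\cup S'$ shows that $g(S\cup S')\le g(S)+g(S')$.

For (G1), fix $S$ and an index $d$ attaining the maximum in $g_0(S)$. Put $Y_I=|(S\cap E_d)\setminus T_I|$. Let $|I|\le H/2$ and $h\notin I$, and condition on the sets $T_{h'}$ for $h'\in I$. Each of the $Y_I$ remaining elements then lies in $T_h$ independently, with probability $(H/d)/(H-|I|)\le2/d$. By \eqref{eq:tail}, except with probability $2^{-m}$ we have $Y_I-Y_{I\cup\{h\}}\le4Y_I/d+m$. This implies
\[
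dm+Y_{I\cup\{h\}}\ge(1-4/d)(dm+Y_I)\ge e^{-6/d}(dm+Y_I),
\]
where we used $d\ge8$ and $1-y\ge e^{-3y/2}$ for $0\le y\le1/2$.

Except with probability $H2^{H-m}$, this holds for all such pairs $(I,h)$ at once. Adding the elements of $I$ one at a time then gives, for every $I$ with $|I|\le H/2$,
\[
d\ln\Big(1+\frac{Y_I}{dm}\Big)\ge d\ln\Big(1+\frac{Y_\emptyset}{dm}\Big)-6|I| .
\]
Taking ceilings, $6|I|+g_0(S\setminus T_I)\ge g_0(S)$. The same inequality holds when $|I|>H/2$, since $g_0(S)\le H$. Hence $g(S)=g_0(S)$.

For (G3), put $z=g_0(S)$ and suppose that $Ld>z$. Using $e^y-1\le ye^y$, we get
\[
|S\cap E_d|\le dm\,(e^{z/d}-1)\le mz\,e^{z/d}\le e^Lmz .
\]
Apply Observation~\ref{obs:dual} with $\Lambda=L$.
\end{proof}

\begin{lemma}\label{lem:monotone}
For all integers $K,m\ge1$, there is a $(K,2^{-m})$-gadget on $2Km$ elements.
\end{lemma}
\begin{proof}
Let $|E|=2Km$ and $x_j=1/2$ for all $j$. Place each element independently and uniformly in one of two sets $T_1,T_2$. For $S\neq\emptyset$, let $g_0(S)=1$ if $|S|\le m$, and $g_0(S)=|E|$ otherwise. Let $g(S)=\min\{1,g_0(S)\}$ if $S\subseteq T_1$ or $S\subseteq T_2$, and $g(S)=g_0(S)$ otherwise. Both functions are monotone.

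A fixed set with more than $m$ elements lies inside $T_1$ or $T_2$ with probability at most $2^{-m}$, which gives (G1). The uniform distribution on $T_1,T_2$ gives (G2). The function $\gamma(S)=|S|/m$ gives (G3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Every approximation ratio is at least $1$. By taking $\varepsilon_0$ small, we may therefore assume that $r$ exceeds a sufficiently large universal constant. Let $Q=2^{n/r}$, so that $Q\ge n\ge r$. In each case we choose $N$ and a $(96N,\delta)$-gadget such that $N|E|+1\le n$ and $(Q+2)N^2\delta\le1$. Lemma~\ref{lem:reduction} then gives ratio at least $N/10$.

\paragraph{XOS and subadditive costs.}
Let $L=\lfloor(\log_2r)/20\rfloor$, so that $H\le8r^{1/5}$, and let $m=\lceil n/r\rceil+4H$. For XOS costs, use Lemma~\ref{lem:xos} with $N=\lfloor L/288\rfloor=\Omega(\log r)$. For subadditive costs, use Lemma~\ref{lem:subadd} with $N=\lfloor L^2/288\rfloor=\Omega(\log^2r)$.

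In both cases $N\le L^2\le H$, and we may take $\delta=H2^{H-m}$. Hence
\[
(Q+2)N^2\delta\le2^{n/r+1}\cdot H^3\cdot2^{-3H-n/r}=2H^32^{-3H}\le1 .
\]
For large $r$ we also have
\[
N|E|\le L^3H\Big(\frac{2n}{r}+4H\Big)\le L^3\big(16\,n\,r^{-4/5}+256\,r^{2/5}\big)\le\frac n2 .
\]

\paragraph{Monotone costs.}
Let $N=\lfloor\sqrt r/30\rfloor$ and $m=\lceil3n/r\rceil\le4n/r$. Use Lemma~\ref{lem:monotone} with $K=96N$. Then $N|E|=192N^2m\le0.9\,n$. Since $N^2\le n\le Q$, we have $(Q+2)N^2\delta\le Q^3\,2^{-m}\le1$. \qed

\begin{remark}
All numbers in the hard instances are rationals with $O(N\log M+\log n)$ bits. This is polylogarithmic in $n$ for XOS and subadditive costs. For fixed $r$, the values of $f$ and $c$ in these two families do not depend on $n$. Some growth in bit length is unavoidable for a superconstant lower bound. Indeed, Lemma~\ref{lem:envelope}(i) gives $U(1)\le\rho(1+\ln(1/\rho))$, so not inspecting is an $O(1+\log(1/U(1)))$-approximation.
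\end{remark}

\section{Discussion}

Together with the exact algorithm of \cite{ELR26} for submodular costs, Theorems~\ref{thm:upper} and~\ref{thm:lower} determine, up to constant factors, how well randomized IC inspection schemes can be approximated in polynomial time for submodular, XOS, subadditive and monotone costs. In each case, neither demand queries nor random bits improve the order of the ratio. The scaling lemma assumes only monotonicity, so it can be combined with better cost approximations for special classes of functions.

We have not optimized the constants. For XOS and subadditive costs, we also have not determined the optimal ratio for every query budget of the form $2^{n^{1-o(1)}}$, where our upper and lower bounds need not match. Our results concern IC schemes in the fully-observable model. The corresponding questions for the partially-observable model of \cite{ELR26}, for non-IC schemes, and for explicitly represented cost functions are left for future work.

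\end{document}
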